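\documentclass[a4paper,11pt,centertags]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[top=3.2cm,bottom=3.2cm,left=2.8cm,right=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\de}{\partial}
\newcommand{\PP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Sharp bounds between eigenvalue and torsional rigidity]
{Sharp two-sided bounds between the first eigenvalue and the torsional
rigidity of anisotropic operators on convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\lambda_p(\Omega)$ and $\tau_p(\Omega)$ be the first Dirichlet
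eigenvalue and the torsional rigidity of the anisotropic $p$-Laplacian.
We find the supremum and the infimum of
$\lambda_p(\Omega)\tau_p(\Omega)^{p-1}/|\Omega|^{p-1}$ among bounded
convex sets of $\R^n$, for every $n\ge2$ and $1<p<\infty$. They do not
depend on the anisotropy and are not attained. The upper bound strictly
improves the P\'olya-type estimate of $\lambda_p$ by perimeter and volume.
The lower bound follows from an optimal estimate for the mean-to-max ratio
of the torsion function. For the Laplacian, this proves in all dimensions a
conjecture of van den Berg, Buttazzo and Pratelli.
\end{abstract}
\maketitle

\section{Introduction}
Let $n\ge2$, $1<p<\infty$, $p'=p/(p-1)$, and let $H$ be a norm of $\R^n$,
of class $C^1$ away from the origin, with $H^p$ strictly convex. We
consider the operator
\[
\mathcal Q_pu=\dive\big(H(Du)^{p-1}H_\xi(Du)\big).
\]
The Euclidean norm gives the $p$-Laplacian, and the $\ell^p$ norm gives the
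pseudo-$p$-Laplacian. Throughout, $\Omega$ is a nonempty bounded convex
open set of $\R^n$. We write $\lambda_p(\Omega)$ for the first Dirichlet
eigenvalue of $-\mathcal Q_p$, and $\tau_p(\Omega)=\int_\Omega u\,dx$ for
the $p$-torsional rigidity, where
\begin{equation}\label{tor}
\left\{\begin{array}{ll}
-\mathcal Q_pu=1&\text{in }\Omega,\\[.1cm]
u=0&\text{on }\de\Omega.
\end{array}\right.
\end{equation}

Two planar inequalities of P\'olya \cite{po} were extended to this setting
by Della Pietra and Gavitone \cite[Theorems 4.1 and 5.1]{dpg}, who proved
that
\begin{gather}
\lambda_p(\Omega)\le\Big(\frac{\pi_p}2\Big)^p
\Big(\frac{P_H(\Omega)}{|\Omega|}\Big)^p,\label{pol1}\\
\tau_p(\Omega)\ge\frac1{1+p'}\,
\frac{|\Omega|^{1+p'}}{P_H(\Omega)^{p'}}.\label{pol2}
\end{gather}
Here $P_H$ is the anisotropic perimeter and $\pi_p^p$ is the first
eigenvalue of the unit interval. In the Euclidean case, \eqref{pol1} was
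later extended to other Poincar\'e--Sobolev constants by Brasco
\cite{br2}, and remainder terms for $p=2$ were found by Amato, Gavitone
and Sannipoli \cite{ags}. Its version with the Cheeger constant in place
of $P_H(\Omega)/|\Omega|$ is a limit case of the monotonicity of
$p\mapsto\lambda_p^{1/p}/\pi_p$, recently proved by Della Pietra
\cite{dp}.

A different way to sharpen \eqref{pol1} is to compare $\lambda_p$ directly
with $\tau_p$, through the scale invariant functional
\[
F_p(\Omega)=\frac{\lambda_p(\Omega)\,\tau_p(\Omega)^{p-1}}{|\Omega|^{p-1}}.
\]
For the Laplacian, van den Berg, Buttazzo and Pratelli
\cite[Conjecture 4.2]{bbp} conjectured that, among convex sets,
\begin{equation}\label{conj}
\inf F_2=\frac{\pi^2}{2(n+1)(n+2)},\qquad \sup F_2=\frac{\pi^2}{12},
\end{equation}
and they left open the existence of optimal sets. The case $n=2$ has been
settled by Deng \cite{deng}, whose paper also surveys the earlier partial
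results. For the $p$-Laplacian, bounds for $F_p$ are studied in
\cite{brbp}. To our knowledge, the optimal constants were known only for
the planar Laplacian.

In this paper we find both constants for all $n$, $p$ and $H$. Set
\[
c_{n,p}=\prod_{k=1}^n\frac k{k+p'},\qquad\text{so that}\quad
c_{1,p}=\frac1{1+p'}.
\]
We prove in Theorems \ref{upper} and \ref{lower} that
\begin{equation}\label{main}
\Big(\frac{\pi_p}2\Big)^pc_{n,p}^{\,p-1}<F_p(\Omega)<
\Big(\frac{\pi_p}2\Big)^pc_{1,p}^{\,p-1}.
\end{equation}
For each fixed $H$, the left-hand constant is approached by flattening
cones and the right-hand one by flattening cylinders. Since
$c_{n,2}=2/((n+1)(n+2))$, this proves \eqref{conj} in every dimension and
shows that there are no optimal sets. Moreover, the upper bound in
\eqref{main} and \eqref{pol2} together imply \eqref{pol1}, and the
resulting estimate of $\lambda_p(\Omega)$ is strictly better than
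\eqref{pol1} for every $\Omega$ (Corollary \ref{stab}).

The lower bound is the harder one. It rests on the optimal inequality
\begin{equation}\label{effintro}
\tau_p(\Omega)\ge p'c_{n,p}\,|\Omega|\max_\Omega u,
\end{equation}
proved in Theorem \ref{eff}. For the Laplacian its constant is
$4/((n+1)(n+2))$. The planar value $1/3$ was conjectured in \cite{hlp} and
proved in \cite{deng}. For $n\ge3$ the constant $2/(n(n+2))$ was obtained
in \cite{dgg}. The problem of the optimal constant for general $p$ is
pointed out in \cite[Remark 5.2]{bb}.

Let us say what is taken from earlier work. For the upper bound we apply
\eqref{pol2} to the level sets of $u$. This idea is due to Deng
\cite{deng}, and it is not tied to the plane. His subsequent computations,
which are specific to $p=2$, are replaced here by a test function modelled
on the rearrangement of Kohler-Jobin \cite{kj,br1}. For the lower bound we
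use, as he does, the power concavity of $u$ and Payne's estimates
\cite{pa}. However, his proof of \eqref{effintro} goes through an Airy
stress potential and mixed areas, which are planar tools. Our proof is
different. It combines a pointwise inequality for $u$ (Lemma \ref{point})
with a family of weighted integral inequalities (Lemma \ref{key}). These
two lemmas and their use in Theorem \ref{eff} are the main new
ingredients. In Lemma \ref{key}, the convexity of the level sets gives a
sign to the divergence of a vector field; a similar device is applied to
eigenfunctions in \cite{dp}.

Section 2 fixes the notation and lists the known facts we need. Section 3
is devoted to the torsion function. The upper and the lower bounds,
together with their optimality, are proved in Sections 4 and 5
respectively.

\section{Notation and preliminaries}
\subsection{Norms and perimeter}
The polar norm of $H$ is $H^o(x)=\sup_{\xi\ne0}\xi\cdot x/H(\xi)$, and
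$\mathcal W_r=\{H^o<r\}$ is the Wulff shape of radius $r$. For $\xi\ne0$,
\begin{equation}\label{norm}
H_\xi(\xi)\cdot\xi=H(\xi),\qquad
|H_\xi(\xi)\cdot\xi'|\le H(\xi')\quad\text{for all }\xi'\in\R^n .
\end{equation}
The anisotropic perimeter of $\Omega$ is
$P_H(\Omega)=\int_{\de\Omega}H(\nu)\,d\mathcal H^{n-1}$, with $\nu$ the
outer unit normal.

We call $H$ \emph{regular} if it is $C^\infty$ in $\R^n\setminus\{0\}$ and
the Hessian of $H^2$ is positive definite there. Every norm is a limit of
regular norms, uniformly on the unit sphere (see \cite[Section 3.4]{sch}).

\subsection{The first eigenvalue}
We recall from \cite{bfk} that
\begin{equation}\label{ray}
\lambda_p(\Omega)=\min_{\psi\in W_0^{1,p}(\Omega)\setminus\{0\}}
\frac{\int_\Omega H(D\psi)^p\,dx}{\int_\Omega|\psi|^p\,dx},
\end{equation}
and that there is a minimizer which is positive in $\Omega$.

The first Dirichlet eigenvalue of the one-dimensional $p$-Laplacian on
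$(-\ell,\ell)$ is
\[
\Lambda=\Big(\frac{\pi_p}{2\ell}\Big)^p,\qquad
\pi_p=\frac{2\pi(p-1)^{1/p}}{p\sin(\pi/p)}.
\]
A positive eigenfunction $\varphi$ is even and $C^1$. It decreases on
$[0,\ell]$, vanishes at $\ell$, and satisfies
\begin{equation}\label{oned}
(-\varphi'(z))^{p-1}=\Lambda\int_0^z\varphi^{p-1}\,ds
\quad(0\le z\le\ell),\qquad
\int_0^\ell|\varphi'|^p\,dz=\Lambda\int_0^\ell\varphi^p\,dz .
\end{equation}
In particular $0<-\varphi'(z)\le Cz^{p'-1}$ on $(0,\ell]$. On $[0,\ell)$
the function $y=(-\varphi'/\varphi)^{p-1}$ solves
\begin{equation}\label{ric}
y'=\Lambda+(p-1)y^{p'},\qquad y(0)=0.
\end{equation}

\subsection{The torsion function}
The solution $u$ of \eqref{tor} is the unique minimizer in
$W_0^{1,p}(\Omega)$ of
$J(\psi)=\int_\Omega\big(\frac1pH(D\psi)^p-\psi\big)dx$. It is positive,
and
\[
\tau_p(\Omega)=\int_\Omega u\,dx=\int_\Omega H(Du)^p\,dx.
\]

We shall use that \eqref{pol2} is strict. Indeed, let $\Omega_t$ be the
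set of points of $\Omega$ whose $H^o$-distance from $\de\Omega$ exceeds
$t$, and let $r_\Omega$ be the corresponding inradius. The proof of
\cite[Theorem 5.1]{dpg} gives
\[
\tau_p(\Omega)\ge\int_0^{r_\Omega}
\frac{|\Omega_t|^{p'}}{P_H(\Omega_t)^{p'}}
\Big(-\frac d{dt}|\Omega_t|\Big)dt,
\]
and $P_H(\Omega_t)<P_H(\Omega)$ for $t>0$, because
$\Omega_t+\mathcal W_t\subset\Omega$.

If $H$ is regular, then $u\in C^1(\Omega)$ by \cite{tol}, and $u$ is
$C^\infty$ where $Du\ne0$. Comparison with the torsion functions of slabs
shows that $u\in C(\overline\Omega)$ and $u=0$ on $\de\Omega$. We also
need the following result, due to Sakaguchi \cite{sak} in the Euclidean
case and to Mosconi, Riey and Squassina \cite{mrs} in general.

\begin{theo}\label{conc}
If $H$ is regular and $\Omega$ is bounded, open and convex, then
$u^{1/p'}$ is concave in $\Omega$.
\end{theo}

The following notation is used in the rest of the paper:
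\begin{gather*}
M=\max_\Omega u,\qquad R=(p'M)^{1/p'},\qquad U=p'u,\qquad G=H(Du)^p,\\
\PP=G+U,\qquad Z=-H(Du)^{p-1}H_\xi(Du).
\end{gather*}
Thus $\max U=R^{p'}$ and, by \eqref{tor} and \eqref{norm},
\begin{equation}\label{Z}
\dive Z=1,\qquad Z\cdot DU=-p'G.
\end{equation}

\section{Preliminary results on the torsion function}
The bound $\PP\le R^{p'}$ below is the classical $P$-function estimate
(see \cite{pa}, and \cite{dgg} for the anisotropic case). We include the
proof, since we also need the differential inequality behind it.

\begin{lemma}\label{mono}
Let $H$ be regular. Then $\{Du=0\}=\{u=M\}$, and this set has measure
zero. Moreover,
\[
Z\cdot D\PP\le0\quad\text{in }\{u<M\},\qquad
\PP\le R^{p'}\quad\text{in }\Omega.
\]
\end{lemma}
\begin{proof}
By Theorem \ref{conc} the critical points of $u$ are its maximum points,
and they form a convex set. This set has empty interior by \eqref{tor},
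so it has measure zero.

In $\{u<M\}$, with $H$ and its derivatives evaluated at $Du$, the equation
reads
\[
(p-1)H^{p-2}\,D^2u\,H_\xi\cdot H_\xi+H^{p-1}\tr(H_{\xi\xi}D^2u)=-1.
\]
The matrix $H_{\xi\xi}$ is positive semidefinite and $H_{\xi\xi}Du=0$,
while $D^2u$ is negative semidefinite on $(Du)^\perp$ by Theorem
\ref{conc}. Hence $\tr(H_{\xi\xi}D^2u)\le0$, and
\[
Z\cdot DG=-pH^{2p-2}\,D^2u\,H_\xi\cdot H_\xi\le\frac p{p-1}H^p=p'G.
\]
Adding the second identity in \eqref{Z}, we get $Z\cdot D\PP\le0$.

Finally, take a point with $u<M$ and follow the flow of $-Z/G$ from it.
Along the trajectory $u$ grows at unit speed and $\PP$ does not decrease.
The sets $\{t_1\le u\le t_2\}$, $0<t_1<t_2<M$, are compact and contain no
critical point. So the trajectory exists as long as $u<M$, and it
accumulates at a maximum point of $u$. There the continuous function
$\PP$ equals $R^{p'}$.
\end{proof}

\begin{lemma}\label{point}
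Let $H$ be regular, and suppose that $u(0)=M$. Then
$\mathcal W_R\subset\Omega$ and
\begin{equation}\label{pointeq}
U-x\cdot Du\ge R\,\PP^{1/p}\qquad\text{in }\Omega.
\end{equation}
\end{lemma}
\begin{proof}
Let $\zeta=(R^{p'}-U)^{1/p'}$. By Lemma \ref{mono}, $G\le\zeta^{p'}$, so
$H(D\zeta)=\zeta^{1-p'}G^{1/p}\le1$ where $\zeta>0$. Since $\zeta(0)=0$,
integration along segments gives $\zeta\le H^o$ in $\overline\Omega$. As
$\zeta=R$ on $\de\Omega$, we obtain $\mathcal W_R\subset\Omega$.

The function $v=U^{1/p'}$ is concave. Hence, for $x\in\Omega$ and
$y\in\mathcal W_R$,
\[
v(x)+Dv(x)\cdot(y-x)\ge v(y)\ge\big(R^{p'}-H^o(y)^{p'}\big)^{1/p'}.
\]
Optimizing in $y$, and using the duality between $\ell^p$ and $\ell^{p'}$
in the plane, we find
\[
v-x\cdot Dv\ge\sup_{0\le r<R}
\Big\{rH(Dv)+(R^{p'}-r^{p'})^{1/p'}\Big\}
=R\big(1+H(Dv)^p\big)^{1/p}.
\]
Since $Du=v^{p'-1}Dv$, multiplication by $v^{p'-1}$ gives \eqref{pointeq}.
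\end{proof}

The next inequality is the central step towards \eqref{effintro}.

\begin{lemma}\label{key}
Let $H$ be regular, $0<t<R$ and $\theta=t^{p'}$. Then
\begin{equation}\label{keyeq}
\int_{\{U>\theta\}}\frac{dx}{(U-\theta)^{1/p'}}\le
t\int_{\{U>\theta\}}\frac{\PP^{1/p}}{U}\,
\frac{dx}{(U-\theta)^{1/p'}}<\infty .
\end{equation}
\end{lemma}
\begin{proof}
Put $a=1/p'\in(0,1)$, so that $1-a=1/p$ and $\theta^a=t$. Both integrals
are finite, because $DU\ne0$ on the compact set $\{U=\theta\}$. For
$\theta<s<r$ define
\[
\gamma(s,r)=(s-\theta)^{1-a}\int_1^{r/\theta}
\frac{\sigma^{-a}\,d\sigma}{r-s+(s-\theta)\sigma}>0 .
\]
We claim that
\begin{gather}
\gamma_r\le0,\label{g1}\\
\gamma-p'(r-s)\gamma_s=\frac{p'}{(s-\theta)^a}
\Big(1-\frac{t\,r^{1-a}}s\Big).\label{g2}
\end{gather}
Write $g=r-s$, $h=s-\theta$ and $L=r/\theta$, and note that
$g+h=\theta(L-1)$. Then
\[
h^{a-1}\gamma_r=\frac{L^{-a}}{\theta(g+hL)}
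-\int_1^L\frac{\sigma^{-a}\,d\sigma}{(g+h\sigma)^2}
\le L^{-a}\Big[\frac1{\theta(g+hL)}-\frac{L-1}{(g+h)(g+hL)}\Big]=0,
\]
which is \eqref{g1}. Next, with $X=h/g$, the substitution $\rho=X\sigma$
gives
\[
g^a\gamma=\int_X^{XL}\frac{\rho^{-a}}{1+\rho}\,d\rho .
\]
We have
\[
\frac{\de X}{\de s}=\frac{r-\theta}{g^2},\qquad
1+X=\frac{r-\theta}g,\qquad 1+XL=\frac{s(r-\theta)}{\theta g}.
\]
Therefore
\[
\frac{\de}{\de s}(g^a\gamma)
=X^{-a}\Big(\frac{L^{1-a}}{1+XL}-\frac1{1+X}\Big)\frac{r-\theta}{g^2}
=h^{-a}g^{a-1}\Big(\frac{t\,r^{1-a}}s-1\Big).
\]
The left-hand side equals $-ag^{a-1}(\gamma-p'g\gamma_s)$, and \eqref{g2}
follows.

In $\{\theta<U<R^{p'}\}$ we have $\PP-U=G>0$, so the field
$\gamma(U,\PP)Z$ is well defined and smooth there. By \eqref{Z}, Lemma
\ref{mono}, \eqref{g1} and \eqref{g2},
\[
\dive\big(\gamma(U,\PP)Z\big)
=\gamma-p'G\gamma_s+\gamma_r\,Z\cdot D\PP
\ge\frac{p'}{(U-\theta)^a}\Big(1-\frac{t\,\PP^{1/p}}U\Big).
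\]
We integrate over $\{s_1<U<s_2\}$, where $\theta<s_1<s_2<R^{p'}$. With
$\nu=-Du/|Du|$ we have $Z\cdot\nu=G/|Du|>0$. So the outgoing flux through
$\{U=s_2\}$ is negative, and
\[
p'\int_{\{s_1<U<s_2\}}\Big(1-\frac{t\,\PP^{1/p}}U\Big)
\frac{dx}{(U-\theta)^a}
\le\int_{\{U=s_1\}}\gamma(U,\PP)\,Z\cdot\nu\,d\mathcal H^{n-1}.
\]
Near the smooth hypersurface $\{U=\theta\}$ the function $G$ is bounded
away from zero. Hence the right-hand side is $O((s_1-\theta)^{1-a})$ as
$s_1\to\theta$. Letting $s_1\to\theta$ and $s_2\to R^{p'}$, and recalling
that $|\{u=M\}|=0$, we obtain \eqref{keyeq}.
\end{proof}

From now on $H$ is any norm as in the Introduction.

\begin{lemma}\label{appr}
Let $H_k$ be regular norms converging to $H$ uniformly on the unit
sphere, and let $u_k$ be their torsion functions in $\Omega$. Then
$u_k\to u$ uniformly. Moreover, $u$ is Lipschitz, $u^{1/p'}$ is concave,
$|\{u=M\}|=0$, and $\PP\le R^{p'}$ almost everywhere.
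\end{lemma}
\begin{proof}
The inclusion in Lemma \ref{point} shows that $\max u_k$ is bounded. By
Lemma \ref{mono}, the functions $u_k$ are then equi-Lipschitz. Let
$\tilde u$ be the uniform limit of a subsequence, and let $J_k$ be the
functional $J$ for the norm $H_k$. Then $\tilde u\in W_0^{1,p}(\Omega)$
and
\[
J(\tilde u)\le\liminf J_k(u_k)\le\lim J_k(u)=J(u),
\]
so $\tilde u=u$. Concavity passes to the limit. The gradients of a
convergent sequence of concave functions converge almost everywhere, so
the bound on $\PP$ passes to the limit too. Finally, $\{u=M\}$ is convex
and has empty interior.
\end{proof}

For $0\le t\le M$ let
\[
E_t=\{u>t\},\qquad\mu(t)=|E_t|,\qquad T(t)=\int_t^M\mu(s)\,ds .
\]
By Lemma \ref{appr}, $E_t$ is convex, $\de E_t=\{u=t\}$ for $0<t<M$, and
$\mu$ is continuous. Testing \eqref{tor} with $\int_0^ug(s)\,ds$, we get
\begin{equation}\label{flux}
\int_\Omega g(u)H(Du)^p\,dx=\int_0^Mg(t)\mu(t)\,dt
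\end{equation}
for every bounded Borel function $g$. For the planar Laplacian, the
argument of the following lemma is contained in \cite[Section 5]{deng}.

\begin{lemma}\label{level}
For $0<t<M$,
\[
\mu(t)<|\Omega|\Big(\frac{T(t)}{T(0)}\Big)^{\frac1{1+p'}} .
\]
\end{lemma}
\begin{proof}
By the coarea formula and \eqref{flux}, for almost every $t$ we have
\[
\int_{\{u=t\}}\frac{H(Du)^p}{|Du|}\,d\mathcal H^{n-1}=\mu(t),\qquad
\int_{\{u=t\}}\frac{d\mathcal H^{n-1}}{|Du|}\le-\mu'(t).
\]
Hence, by the H\"older inequality,
\[
P_H(E_t)^{p'}=\Big(\int_{\{u=t\}}\frac{H(Du)}{|Du|}\,
d\mathcal H^{n-1}\Big)^{p'}\le\mu(t)^{p'-1}\big(-\mu'(t)\big).
\]
The torsion function of $E_t$ is $u-t$, so $\tau_p(E_t)=T(t)$. The strict
form of \eqref{pol2}, applied to $E_t$, yields $(1+p')T(-\mu')>\mu^2$.
In other words,
\[
(\log\mu)'<\frac1{1+p'}(\log T)'\qquad\text{a.e. in }(0,M).
\]
Since $\log\mu$ is nonincreasing,
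$\log\mu(t)-\log|\Omega|\le\int_0^t(\log\mu)'\,ds$, and the claim follows.
\end{proof}

\section{Upper bounds for $\lambda_p(\Omega)$}
\subsection{An estimate by the torsional rigidity}
\begin{theo}\label{upper}
Let $\Omega\subset\R^n$ be bounded, open and convex. Then
\begin{equation}\label{uppereq}
\lambda_p(\Omega)<\Big(\frac{\pi_p}2\Big)^p
\Big(\frac{p-1}{2p-1}\,\frac{|\Omega|}{\tau_p(\Omega)}\Big)^{p-1}.
\end{equation}
The constant is optimal for every $n$, $p$ and $H$.
\end{theo}
\begin{proof}
Define
\begin{equation}\label{ell}
\ell=\Big(\frac{(1+p')\tau_p(\Omega)}{|\Omega|}\Big)^{1/p'},\qquad
m=\frac{|\Omega|}\ell,\qquad
z(t)=\ell\Big(\frac{T(t)}{T(0)}\Big)^{\frac1{1+p'}}.
\end{equation}
The function $z$ is $C^1$ on $[0,M)$ and decreases from $\ell$ to $0$.
Since $T(0)=\tau_p(\Omega)$, we have $T=mz^{1+p'}/(1+p')$, and so
\begin{equation}\label{muz}
\mu=mz^{p'}(-z').
\end{equation}
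Lemma \ref{level} says that $\mu<mz$, that is, $-z'<z^{1-p'}$ in $(0,M)$.

Let $\varphi$ be the eigenfunction of $(-\ell,\ell)$ in \eqref{oned}. Put
$k=-\varphi'$ and
\[
f(t)=\int_0^tk(z(s))\,z(s)^{1-p'}\,ds .
\]
Since $k(z)\le Cz^{p'-1}$, the function $f$ is Lipschitz, and so
$f(u)\in W_0^{1,p}(\Omega)$. Moreover, for $t>0$,
\begin{equation}\label{fphi}
f(t)>\int_0^tk(z(s))\big(-z'(s)\big)\,ds=\varphi(z(t)).
\end{equation}
By \eqref{flux}, \eqref{muz} and the identity $(1-p')p=-p'$,
\[
\int_\Omega H(Df(u))^p\,dx=\int_0^M(f')^p\mu\,dt
=m\int_0^Mk(z)^p(-z')\,dt=m\int_0^\ell|\varphi'|^p\,dz .
\]
On the other hand, \eqref{muz}, \eqref{fphi} and an integration by parts
give
\begin{align*}
\int_\Omega f(u)^p\,dx&=\int_0^Mpf^{p-1}f'\mu\,dt
=m\int_0^Mpf^{p-1}k(z)\,z\,(-z')\,dt\\
&>m\int_0^\ell p\varphi^{p-1}(-\varphi')\,z\,dz
=m\int_0^\ell\varphi^p\,dz .
\end{align*}
From \eqref{ray} and \eqref{oned} we conclude that
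$\lambda_p(\Omega)<(\pi_p/(2\ell))^p$, which is \eqref{uppereq}.
Optimality is proved in the next remark.
\end{proof}

\begin{rem}\label{opt1}
Take $e$ with $H(e)=1$, and a linear change of variables mapping $e_n$ to
$H_\xi(e)$ and $e_n^\perp$ onto $e^\perp$. If the norm is transformed
accordingly, $\lambda_p$, $\tau_p/|\Omega|$ and $M$ do not change. By
\eqref{norm} we may thus assume that
\begin{equation}\label{coord}
H(e_n)=1,\qquad H(\xi)\ge|\xi_n|\quad\text{for all }\xi\in\R^n.
\end{equation}
Write $x=(x',x_n)$ and consider the cylinders
$C_{r,\eps}=\{|x'|<r,\ |x_n|<\eps\}$. For fixed $r$,
\begin{equation}\label{cyl}
\frac{P_H(C_{r,\eps})}{|C_{r,\eps}|}=\frac1\eps+O(1)
\qquad\text{as }\eps\to0 .
\end{equation}
The one-dimensional Poincar\'e inequality on vertical segments and
\eqref{coord} give $\lambda_p(C_{1,\eps})\ge(\pi_p/(2\eps))^p$. By
\eqref{pol2} and \eqref{cyl},
$\tau_p(C_{1,\eps})\ge(c_{1,p}+o(1))\eps^{p'}|C_{1,\eps}|$. Together with
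\eqref{uppereq}, this shows that
$F_p(C_{1,\eps})\to(\pi_p/2)^pc_{1,p}^{\,p-1}$.
\end{rem}

\begin{rem}
The proof also applies to
$\lambda_{p,q}(\Omega)=\inf\int_\Omega H(D\psi)^pdx/\|\psi\|_{L^q}^p$,
$1<q<\infty$. One takes for $\varphi$ a positive decreasing minimizer of
the corresponding quotient on $(0,\ell)$ under the condition
$\varphi(\ell)=0$. It again satisfies $-\varphi'\le Cz^{p'-1}$, and the
result is
\[
\lambda_{p,q}(\Omega)<\Big(\frac{\pi_{p,q}}{2\ell}\Big)^p
|\Omega|^{1-\frac pq},
\]
with $\ell$ as in \eqref{ell} and $\pi_{p,q}^p=\lambda_{p,q}((0,1))$.
Since $\ell>|\Omega|/P_H(\Omega)$, this strengthens the perimeter estimate
of \cite{br2}.
\end{rem}

\subsection{Stability}
Let
\[
\delta(\Omega)=\frac{(1+p')\,\tau_p(\Omega)P_H(\Omega)^{p'}}
{|\Omega|^{1+p'}}-1>0
\]
be the deficit in \eqref{pol2}. Rewriting \eqref{uppereq}, we obtain the
following improvement of \eqref{pol1}.

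\begin{cor}\label{stab}
For every bounded convex open set $\Omega\subset\R^n$,
\[
\lambda_p(\Omega)<\frac1{(1+\delta(\Omega))^{p-1}}
\Big(\frac{\pi_p}2\Big)^p\Big(\frac{P_H(\Omega)}{|\Omega|}\Big)^p .
\]
\end{cor}

\begin{rem}
Thus any remainder term for \eqref{pol2} yields one for \eqref{pol1}. For
example, let $H$ be Euclidean, $p=2$, and
$\beta=P(\Omega)r_\Omega/|\Omega|-1\in(0,n-1]$. It is proved in \cite{ags}
that $\delta(\Omega)\ge\beta^3/(216n^3)$. Corollary \ref{stab} then gives
\[
\frac{\pi^2}4-\frac{\lambda_2(\Omega)|\Omega|^2}{P(\Omega)^2}
>\frac{\pi^2}{868\,n^3}\,\beta^3,
\]
whereas the remainder obtained in \cite{ags} for this difference is of
order $\beta^4$.
\end{rem}

\section{Lower bounds for $\tau_p(\Omega)$}
\subsection{The mean-to-max ratio}
\begin{theo}\label{eff}
Let $\Omega\subset\R^n$ be bounded, open and convex, and let $u$ solve
\eqref{tor}. Then
\begin{equation}\label{effeq}
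\tau_p(\Omega)\ge c_{n,p}R^{p'}|\Omega|
=p'c_{n,p}\,|\Omega|\max_\Omega u .
\end{equation}
The constant is optimal for every $n$, $p$ and $H$.
\end{theo}
\begin{proof}
By Lemma \ref{appr} we may assume that $H$ is regular, and after a
translation that $u(0)=M$. Let $a=1/p'$, let $B$ be Euler's Beta function,
and put $b=1/B(a,1-a)$. Define
\[
\Psi(s)=b\int_s^1\sigma^{a-1}(1-\sigma)^{-a}\,d\sigma
\quad\text{for }0\le s\le1,\qquad\Psi(s)=0\quad\text{for }s>1 .
\]
Then $\Psi(0)=1$ and $\int_0^1\Psi\,ds=b\,B(a+1,1-a)=a$. For
$0\le t\le R$ set
\[
\phi_t=\Psi\Big(\frac{t^{p'}}U\Big),\qquad V(t)=\int_\Omega\phi_t\,dx .
\]
We have $V(0)=|\Omega|$ and, by Tonelli's theorem,
\begin{equation}\label{tauV}
\int_0^Rp't^{p'-1}V(t)\,dt
=\int_\Omega\int_0^{U}\Psi\Big(\frac\theta U\Big)\,d\theta\,dx
=a\int_\Omega U\,dx=\tau_p(\Omega).
\end{equation}

Let $0<t<R$ and $\theta=t^{p'}$. The function $\phi_t$ vanishes in
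$\{U\le\theta\}$, while in $\{U>\theta\}$ a direct computation gives
\begin{equation}\label{derphi}
\frac{\de\phi_t}{\de t}=-\frac{bp'}{(U-\theta)^a},\qquad
D\phi_t=\frac{bp't}{(U-\theta)^a}\,\frac{Du}U .
\end{equation}
For fixed $x$ the map $t\mapsto\phi_t(x)$ is absolutely continuous and
vanishes at $t=R$. So the first formula and Tonelli's theorem show that
\[
V(t)=bp'\int_t^RS(\sigma)\,d\sigma,\qquad\text{where}\quad
S(t)=\int_{\{U>t^{p'}\}}\frac{dx}{(U-t^{p'})^a}.
\]
In particular $V$ is absolutely continuous on $[0,R]$.

Since $DU\ne0$ on $\{U=\theta\}$, the function $\phi_t$ belongs to
$W^{1,1}(\Omega)$, and it has compact support. We integrate by parts, and
then use \eqref{derphi}, Lemma \ref{point} and Lemma \ref{key} in this
order:
\begin{align*}
nV(t)&=-\int_\Omega x\cdot D\phi_t\,dx
=bp't\int_{\{U>\theta\}}\frac{-x\cdot Du}U\,\frac{dx}{(U-\theta)^a}\\
&\ge bp't\int_{\{U>\theta\}}\Big(\frac{R\,\PP^{1/p}}U-1\Big)
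\frac{dx}{(U-\theta)^a}\\
&\ge bp'(R-t)S(t).
\end{align*}
Therefore $nV+(R-t)V'\ge0$ almost everywhere. This means that
$V(t)/(R-t)^n$ is nondecreasing on $[0,R)$, whence
\begin{equation}\label{Vlow}
V(t)\ge|\Omega|\Big(1-\frac tR\Big)^n .
\end{equation}
Inserting \eqref{Vlow} in \eqref{tauV}, we conclude that
\[
\tau_p(\Omega)\ge p'B(p',n+1)\,R^{p'}|\Omega|=c_{n,p}R^{p'}|\Omega| .
\]
Optimality is proved in Remark \ref{opt2}.
\end{proof}

\begin{rem}
The choice of $\Psi$ comes from the one-dimensional problem. On an
interval $(-w,w)$ we have $U=w^{p'}-|x|^{p'}$, and \eqref{derphi} gives
$V(t)=2(w-t)_+$, the length of the inner parallel set at distance $t$.
Thus \eqref{Vlow} is the counterpart, for the torsion function, of the
elementary inequality $|\Omega_t|\ge(1-t/r_\Omega)^n|\Omega|$.
\end{rem}

\subsection{An estimate by the first eigenvalue}
\begin{theo}\label{lower}
Let $\Omega\subset\R^n$ be bounded, open and convex. Then
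\begin{equation}\label{lowereq}
\frac{\lambda_p(\Omega)\,\tau_p(\Omega)^{p-1}}{|\Omega|^{p-1}}>
\Big(\frac{\pi_p}2\Big)^p\Big(\prod_{k=1}^n\frac k{k+p'}\Big)^{p-1}.
\end{equation}
The constant is optimal for every $n$, $p$ and $H$.
\end{theo}
\begin{proof}
We use the inequality
\begin{equation}\label{payne}
\lambda_p(\Omega)\ge\Lambda:=\Big(\frac{\pi_p}{2R}\Big)^p,
\end{equation}
due to Payne \cite{pa} for the Laplacian and extended to $\mathcal Q_p$ in
\cite{ddg}. We give a proof under our assumptions on $H$, because we need
information on the equality case.

Let $y$ be as in \eqref{ric} with $\ell=R$. Define $\eta$ on $[0,R^{p'})$
by $y(z)=z\,\eta(z^{p'})$ and $\eta(0)=\Lambda$. For $s>0$ we have
$\eta(s)>\Lambda$ and
\begin{equation}\label{eta}
\eta+p's\eta'=\Lambda+(p-1)s\eta^{p'} .
\end{equation}
By \eqref{ric}, $\eta(s)-\Lambda=O(s)$ as $s\to0$. So \eqref{eta} shows
that $\eta$ is locally Lipschitz on $[0,R^{p'})$.

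Now evaluate $\eta$ at $s=s(x)=R^{p'}-U(x)$. By Lemma \ref{appr}, $s>0$
and $G\le s$ almost everywhere. For $\psi\in C_c^\infty(\Omega)$ we test
\eqref{tor} with $|\psi|^p\eta$. By \eqref{Z}, \eqref{norm} and Young's
inequality,
\begin{align*}
\int_\Omega|\psi|^p(\eta+p'G\eta')\,dx
&\le p\int_\Omega\eta\,|\psi|^{p-1}G^{1/p'}H(D\psi)\,dx\\
&\le\int_\Omega H(D\psi)^p\,dx
+(p-1)\int_\Omega|\psi|^p\eta^{p'}G\,dx .
\end{align*}
In view of \eqref{eta}, this becomes
\[
\int_\Omega H(D\psi)^p\,dx\ge\Lambda\int_\Omega|\psi|^p\,dx
+\int_\Omega|\psi|^p(\eta-\Lambda)\Big(1-\frac Gs\Big)dx .
\]
The last integrand is nonnegative, so by Fatou's lemma the inequality
holds for all $\psi\in W_0^{1,p}(\Omega)$. Taking for $\psi$ a positive
first eigenfunction, we get \eqref{payne}. Equality there forces $G=s$
almost everywhere, and hence
\begin{equation}\label{eqcase}
(1+p')\tau_p(\Omega)=\int_\Omega(G+U)\,dx=R^{p'}|\Omega| .
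\end{equation}

Since $p'(p-1)=p$, inequalities \eqref{payne} and \eqref{effeq} give
\begin{equation}\label{chain}
F_p(\Omega)\ge\Big(\frac{\pi_p}2\Big)^p
\Big(\frac{\tau_p(\Omega)}{R^{p'}|\Omega|}\Big)^{p-1}
\ge\Big(\frac{\pi_p}2\Big)^pc_{n,p}^{\,p-1}.
\end{equation}
If the first inequality is an equality, then \eqref{eqcase} gives
$\tau_p(\Omega)/(R^{p'}|\Omega|)=c_{1,p}>c_{n,p}$, so the second one is
strict. This proves \eqref{lowereq}. Optimality is proved in the next
remark.
\end{proof}

\begin{rem}\label{opt2}
Assume \eqref{coord}, and consider the convex double cones
\[
K_\eps=\{x\colon|x_n|<\eps(1-|x'|)\}.
\]
For $0<\rho<1$, the set $K_\eps$ contains $C_{1-\rho,\rho\eps}$. By
domain monotonicity, \eqref{pol1} and \eqref{cyl}, and then letting
$\rho\to1$,
\[
\limsup_{\eps\to0}\eps^p\lambda_p(K_\eps)\le\Big(\frac{\pi_p}2\Big)^p .
\]
If $u$ is the torsion function of $K_\eps$, then \eqref{coord} and the
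H\"older inequality give
\[
\tau_p(K_\eps)=-\int_{K_\eps}x_n\frac{\de u}{\de x_n}\,dx
\le\tau_p(K_\eps)^{1/p}\Big(\int_{K_\eps}|x_n|^{p'}dx\Big)^{1/p'}.
\]
The section of $K_\eps$ at height $x_n$ has measure proportional to
$(1-|x_n|/\eps)^{n-1}$. Therefore
\[
\tau_p(K_\eps)\le\int_{K_\eps}|x_n|^{p'}dx
=nB(p'+1,n)\,\eps^{p'}|K_\eps|=c_{n,p}\,\eps^{p'}|K_\eps| .
\]
Hence $\limsup_{\eps\to0}F_p(K_\eps)\le(\pi_p/2)^pc_{n,p}^{\,p-1}$. Both
inequalities in \eqref{chain} then become equalities in the limit along
$K_\eps$. So neither the constant in \eqref{effeq} nor the one in
\eqref{lowereq} can be increased.
\end{rem}

\end{document}
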